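# Counting BPS networks on fibred products of elliptic surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We count the networks of constant phase contours that Elmi associated with Hadamard products of Picard–Fuchs operators. We prove that every homology class is carried by finitely many families of networks, as he suggested, and that their number grows subexponentially with the mass $M$. This holds for arbitrary fibre classes. We then allow the contours to meet at junctions. Under a positivity condition, such a web has at most $CM^2$ edges, however closely it approaches the singular fibres, and there are at most $\exp(CM^2)$ types of webs. Both bounds are attained, up to the constant, on the double cover of AESZ 3. Without the positivity condition there are infinitely many types.

## 1 Introduction

A Hadamard product of two elliptic Picard–Fuchs operators governs the periods of a fibred product of elliptic surfaces, and many operators in the AESZ list [3] arise in this way. Elmi [1] built 3-cycles on such threefolds from contours on the base, each labelled by a class of 2-cycles in the fibre. For a *separable* label $\gamma_1\otimes\gamma_2$, the holomorphic 3-form has constant phase when

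$$
\omega_{\gamma_1}(s)\,\widetilde\omega_{\gamma_2}\!\left(\frac{\varphi}{s}\right)\frac1s\frac{ds}{dl}=e^{i\theta}. \tag{1.1}
$$

The equation extends linearly to non-separable labels. Its solutions form *BPS networks*, which are analogues of spectral networks [4, 5] for compact threefolds. A network in a class $\Gamma$ has mass $M=|Z(\Gamma)|$, where $Z(\Gamma)=\int_\Gamma\Omega$.

The main question left open in [1] is whether the families of networks in a given class can be counted. A heuristic argument for finiteness is given there, based on the idea that large labels have large periods, and on the assumption that every family has a member ending on singular fibres. A proof must also deal with contours that wind around a singular fibre, where monodromy changes the label, and with non-separable labels, whose periods have zeros.

We answer the question without that assumption. Throughout, $M\geq2$, and $C$ and $c$ are positive constants that depend on the threefold but not on $M$ or $\theta$.

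**Theorem 1.** *The contours of phase $\theta$ and mass at most $M$ form at most $CM^4$ families, of which at most $CM^2\log M$ are separable. The number of families of networks of phase $\theta$ and mass at most $M$ is at most*

$$
\exp\big(CM^{4/5}\big)\ \text{ in general},\qquad \exp\big(CM^{2/3}(\log M)^{1/3}\big)\ \text{ for separable labels}.
$$

*In particular, each class is carried by finitely many families. Every class that is carried by a network satisfies $\|\Gamma\|\le C|Z(\Gamma)|$.*

The last inequality is the support property of Kontsevich and Soibelman [6].

In a sequel [2], Elmi found that a family of closed contours continues past the singular fibres as a family of networks with junctions. A useful count should therefore include junctions. This is harder, because an edge between two junctions can have arbitrarily small mass. In Section 2 we define *webs*, which are embedded networks whose labels and junctions obey a positivity condition. Every trivalent junction of separable labels obeys it.

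**Theorem 2.** *A web of mass at most $M$ has at most $CM^2$ edges, and its labels have norm at most $CM$. The webs of mass at most $M$, of all phases, fall into at most $\exp(CM^2)$ types, and each type contains finitely many families. The support property holds for webs.*

**Theorem 3.** *Consider the double cover of AESZ 3 with $0<\phi<16$, and let $\Gamma_0$ be the class of the 3-torus. For large $N$, the class $N\Gamma_0$ is carried by at least $\exp(cN^2)$ types of webs with separable labels, and some of them have at least $cN^2$ edges. If the positivity condition is dropped, $3\Gamma_0$ is carried by infinitely many types.*

Webs are analogues of the gradient cycles of Donaldson and Scaduto [7], some of which have been realised by special Lagrangians in K3 fibrations by Chiu and Lin [8]. The closest finiteness results that we know are the following.

- Li [9] proves that an individual gradient cycle in a smooth semi-flat fibration is a locally finite graph.
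- Yu [10] bounds the number of vertices of a tropical curve in $\mathbb R^n$ in terms of its area.
- Kuwagaki [11] proves that there are finitely many closed Stokes trees of bounded mass, at phases without recurrent trajectories.

Theorem 2 is uniform over all webs and phases, and it includes the singular fibres. Its proof adapts Newton polygons and Bézout's theorem from plane tropical geometry [12], and paths play a role like the one they have in [10]. The count of types is analogous to Anclin's bound on lattice triangulations [13]. The use of the argument principle in Section 3.1 is modelled on Petrov's method for Fuchsian equations, described in [14].

As in [1], we count solutions of the constant phase condition. We do not construct special Lagrangians for the smooth Ricci-flat metric, and we do not define a BPS index. We do not claim that the exponents in Theorem 1 are optimal.

## 2 Fibred products of elliptic surfaces

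### 2.1 Periods

Let $\mathcal E$ and $\widetilde{\mathcal E}$ be semistable rational elliptic surfaces with section over $\mathbb{CP}^1$. Let $\Delta$ be the set of points where at least one fibre is singular, and put $B=\mathbb{CP}^1\setminus\Delta$. We assume that at some point exactly one of the two fibres is singular. This covers the examples of [1], namely AESZ 101 for $\varphi\ne0,-1,\infty$ and the double cover of AESZ 3 for $\phi\neq0,\pm16,\infty$.

*Labels* are local sections of the rank four local system

$$
\mathbb V=H_1(\mathcal E_s,\mathbb Z)\otimes H_1(\widetilde{\mathcal E}_s,\mathbb Z).
$$

Integrating $\Omega$ over a label $G$ gives a holomorphic 1-form $\lambda_G$ on the base.

Take a small coordinate disc $|z|\le1$ that contains no point of $\Delta$, except perhaps its centre. Choose symplectic bases for the two fibres, beginning with the vanishing cycle when the central fibre is singular. Then

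$$
\lambda_G=h(z)\,G(\tau)\,dz,\qquad G(\tau)=g_{00}+g_{10}\tau_1+g_{01}\tau_2+g_{11}\tau_1\tau_2. \tag{2.1}
$$

Here the $g_{jk}$ are the components of $G$, and $h$ is holomorphic and nowhere zero on the whole disc. The period ratios take values in the upper half-plane $\mathbb H$, and

$$
\tau_j=\frac{a_j}{2\pi i}\log z+\text{holomorphic},
$$

where the central fibre has type $I_{a_j}$. The self-intersection of $G$ is $2Q(G)$, with

$$
Q(G)=g_{10}g_{01}-g_{00}g_{11}.
$$

A label is separable exactly when $Q(G)=0$.

No real $G\neq0$ has $\lambda_G\equiv0$. To see this, continue $G$ to a point where, say, $a_1>0=a_2$. If $G(\tau)\equiv0$, the monodromy $\tau_1\mapsto\tau_1+a_1$ forces $g_{10}+g_{11}\tau_2=0$, and then $g_{00}+g_{01}\tau_2=0$. Since $\tau_2$ is not real, $G=0$.

Fix disjoint discs $D_p$ of the above kind around the points $p\in\Delta$. Let $K$ be the complement of their halves $\{|z|<\frac12\}$. Fix a continuous norm $|G|$ on $\mathbb V_{\mathbb R}$ that is invariant under radial transport in each $D_p$. Non-zero integral labels then have $|G|\geq c$. Finally, fix an ideal triangulation of $B$ whose sides are piecewise analytic and radial in each $D_p$. The norm of a flat section varies by a bounded factor on each triangle.

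The universal cover of $D_p\setminus\{p\}$ is a left half-plane with coordinate $\zeta=\log z$. By (2.1), $\lambda_G$ has a primitive there of the form

$$
U_G(\zeta)=\sum_{j=0}^2h_j(z)\,\zeta^j,\qquad h_j(0)=0, \tag{2.2}
$$

where the $h_j$ are holomorphic on the closed disc and linear in $G$.

### 2.2 Networks and webs

A *trajectory* of phase $\theta$ is a path $s(l)$ in $B$, with a flat label $G\neq0$, such that $\lambda_G(ds/dl)=e^{i\theta}$. Its mass is $\int|\lambda_G|$, which is the length of the parameter interval. We identify a trajectory with its reverse, labelled by $-G$.

A *contour* is a trajectory of finite mass that either tends to $\Delta$ at both ends, or closes up together with its label. A closed contour is traversed once. A *network*, as in [1], is a finite collection of contours of one phase, possibly repeated, whose 3-chain has no boundary. The contours may cross freely. Two networks lie in the same *family* if they differ by continuous deformations of closed contours. The masses of the contours add up to $M$, and $Z(\Gamma)=Me^{i\theta}$.

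A *web* is a finite graph embedded in $\mathbb{CP}^1$ whose edges are trajectories of one phase. We allow closed edges without vertices, and impose three conditions.

1. Every label has $Q(G)\geq0$.
2. A vertex in $B$, called a *junction*, has valence at least three. Its outgoing labels sum to zero and span a real subspace on which $Q\geq0$.
3. An edge that ends at $p\in\Delta$ carries a vanishing class. Its label is $v\otimes\gamma_2$, $\gamma_1\otimes\widetilde v$ or a multiple of $v\otimes\widetilde v$, according as the first, the second or both fibres are singular. Here $v$ and $\widetilde v$ are the vanishing cycles at $p$.

We call the two inequalities on $Q$ the *positivity condition*. The first is natural because an oriented Lagrangian surface of genus $g\ge1$ in the fibre has self-intersection $2g-2$. For separable labels, the second says that the labels at a junction have intersection number zero with one another, so that they share a tensor factor. This is automatic at a trivalent junction, because $Q(G)=Q(G')=Q(G+G')=0$.

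Two webs have the same *type* if they are related, as labelled graphs, by a homotopy that fixes the ends in $\Delta$, keeps all other points in $B$ and transports the labels. A *family* of webs is a connected component of the space of webs of one type.

A network or web $W$ defines a class $[W]$ in the Borel–Moore homology $H_1^{BM}(B,\mathbb V_{\mathbb R})$, on which we fix a norm. In [1], the class $\Gamma$ is read off from the period $\int_W\lambda$ as a function of the modulus, so it depends linearly on $[W]$. We shall therefore prove the support property in the form $\|[W]\|\le CM$.

## 3 Counting networks

### 3.1 Winding around a singular fibre

We use the o-minimality of $\mathbb R_{\mathrm{an},\exp}$ [15]. Consider a family of sets defined using the exponential and analytic functions restricted to compact boxes. O-minimality implies that its members have a uniformly bounded number of connected components, and that these components again form a definable family.

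**Lemma 4.** *There is a constant $w$ such that $\arg z$ varies by at most $w$ along any trajectory in $D_p\setminus\{p\}$.*

*Proof.* Let $k$ be the least order of vanishing of the $h_j$ in (2.2). Then $1\le k\le k_0$, with $k_0$ independent of $G$, because $G$ ranges over a finite-dimensional space. Moreover

$$
U_G'/U_G\to k\qquad\text{as }\operatorname{Re}\zeta\to-\infty\text{ with }\operatorname{Im}\zeta\text{ bounded}. \tag{3.1}
$$

By o-minimality, the set $\{x\le0:\operatorname{Re}U_G(x+i\psi)=0\}$ has at most $n_0$ components, uniformly for real $G$ and $0\le\psi\le2\pi$. The same bound holds for all $\psi$, since shifting $\psi$ by $2\pi$ only changes $G$ by monodromy. Thus $\arg U_G$ varies by at most $(n_0+1)\pi$ on any horizontal half-line that contains no zero of $U_G$.

Lift the trajectory to the half-plane. Along it, $U_G$ moves at unit speed on a straight line. The lift is therefore simple and meets at most one zero of $U_G$. This zero divides it into at most two parts, on each of which $\arg U_G$ varies by less than $\pi$.

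Suppose that one part reaches heights $\psi_0<\psi_1$. After an arbitrarily small change, the horizontal lines at these heights contain no zeros. Choose a subarc that crosses the strip between them. Together with the two lines and a vertical segment far to the left, it bounds a Jordan domain. The number of zeros of $U_G$ in this domain is non-negative. The argument principle and (3.1) give, as the segment moves to $-\infty$,

$$
0\le\pi+2(n_0+1)\pi-k(\psi_1-\psi_0).
$$

Hence $w=2(2n_0+3)\pi$ will do. ∎

### 3.2 Bounds from the mass

Choose a metric on $\mathbb{CP}^1$ and $\delta>0$ such that the closed $\delta$-discs centred in $K$ lie in $B$. A *step* is an arc that runs from a point $x\in K$ to the boundary of the $\delta$-disc around $x$. The mass of a step is at least

$$
\int_0^\delta\min_{d(x,y)=r}|\lambda_G(y)|\,dr\;\geq\;c\,|G|. \tag{3.2}
$$

Indeed, the integral is continuous in $(x,G)$ and homogeneous in $G$. It is positive for real $G\ne0$, since the zeros of $\lambda_G$ are isolated. The bound follows by compactness.

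**Lemma 5.** *A trajectory of mass $m$ can be cut into at most $C(1+m)$ arcs, each lying in some $D_p$ or in a $\delta$-disc centred in $K$. If it is a contour, then $|G|\le Cm$ at each of its points, and its Borel–Moore class has norm at most $Cm$.*

*Proof.* Move along the trajectory, taking a step whenever the current point is in $K$, and otherwise waiting until it enters $K$. Only the last step can be incomplete. Every complete step has mass at least $c$, which proves the first statement.

A contour cannot lie in a single $\delta$-disc, since it would be closed with $\oint\lambda_G=0$. Nor can it lie in a single $D_p$. By Lemma 4, it would then be either a contractible loop or an arc along which $U_G\to0$ at both ends, and its mass would again vanish.

So a contour meets $K$, and a complete step can be taken from any of its points in $K$. By (3.2), $|G|\le Cm$ at these points. Lemma 4 and the radial invariance of the norm extend this bound to the rest of the contour.

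Finally, $H_1^{BM}(B,\mathbb V_{\mathbb R})$ is dual to $H^1_c(B,\mathbb V_{\mathbb R}^*)$. The latter has a basis of closed forms supported in the interior of $K$. Each form is exact on the $\delta$-discs, so its integral over a step is at most $C|G|$. By (3.2), the complete steps contribute at most $Cm$ in total. An incomplete step contributes at most $C|G|\le Cm$. ∎

In particular, the mass of a contour is bounded below. Summing over contours gives the support property for networks.

### 3.3 Counting contours

A fibre of $\mathbb V$ contains at most $CR^4$ labels of norm at most $R\geq2$. The number of separable ones is at most

$$
C\sum_{0<|\gamma_1|\le CR}\frac{R^2}{|\gamma_1|^2}\le CR^2\log R.
$$

Write $\nu(R)$ for whichever of these two bounds applies. Fix $\theta$ and consider contours of mass at most $M$.

*Open contours.* By Lemma 4, a contour that leaves $p$ satisfies $U_G=l\,e^{i\theta}$ as long as it stays in $D_p$. Look at its first crossing of a small circle around $p$, lifted so that $0\le\operatorname{Im}\zeta<2\pi$. By Lemma 5, the label there belongs to a set of at most $\nu(CM)$ labels, which does not depend on the circle.

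By (3.1), we may take the circle so small that the angular derivative of $\arg U_G$ lies between $\frac12$ and $k_0+\frac12$ for all these labels. For each label, the equation $\arg U_G=\theta$ modulo $2\pi$ then has at most $k_0+1$ solutions. A point and a label determine a trajectory, so there are at most $C\nu(CM)$ open contours.

*Closed contours.* Let $\Sigma\to B$ be the covering space of pairs $(s,G)$ with $G\ne0$, restricted to separable $G$ in the separable case. It carries a single-valued 1-form $\lambda$. Closed contours of phase $\theta$ lift to disjoint simple closed curves in $\Sigma$. They are not contractible, since $\oint\lambda\neq0$.

By Lemma 5, these curves lie in the interior of a union of $n\le C\nu(CM)$ lifted triangles. This interior retracts onto its dual graph, so its first Betti number satisfies $b_1\le 3n/2$. It therefore contains at most $2b_1\le3n$ disjoint, non-contractible, pairwise non-isotopic simple closed curves.

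Two of our curves that are isotopic bound an annulus. The direction field of (1.1) is tangent to its boundary and has negative index at each zero of $\lambda$. By the Poincaré–Hopf theorem, there are no such zeros. The function $\operatorname{Im}\big(e^{-i\theta}\int\lambda\big)$ is thus single-valued on the annulus, constant on each boundary curve and without critical points. Its level curves deform one contour into the other. So there are at most $C\nu(CM)$ families of closed contours.

*Networks.* A family of networks is determined by a multiset of families of contours. Let $m_j$ be the masses of the families of contours, and let $n(m)$ count those with $m_j\le m$. We have shown that

$$
n(m)\le Cm^d\log^b(2+m),
$$

with $(d,b)=(4,0)$ in general and $(d,b)=(2,1)$ in the separable case. For any $\beta>0$, the logarithm of the number of multisets of mass at most $M$ is at most

$$
\beta M-\sum_j\log\big(1-e^{-\beta m_j}\big)=\beta M+\int_0^\infty\frac{\beta\,n(m)}{e^{\beta m}-1}\,dm\le\beta M+C\beta^{-d}\log^b(2+\beta^{-1}).
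$$

Taking $\beta=M^{-1/5}$ and $\beta=(\log M/M)^{1/3}$ respectively completes the proof of Theorem 1. ∎

## 4 Networks with junctions

### 4.1 The polygon of a junction

Let $G\ne0$ be real with $Q(G)\geq0$. If $(g_{10},g_{11})\neq0$, then

$$
G(\tau)=(g_{10}+g_{11}\tau_2)\left(\tau_1+\frac{g_{00}+g_{01}\tau_2}{g_{10}+g_{11}\tau_2}\right).
$$

The fraction has imaginary part $Q(G)\operatorname{Im}\tau_2/|g_{10}+g_{11}\tau_2|^2\geq0$. If $(g_{10},g_{11})=0$, then $G(\tau)=g_{00}+g_{01}\tau_2$. In both cases,

$$
G(\tau)\neq0\ \text{ on }\mathbb H^2,\qquad \arg G(\tau)\text{ varies by at most }2\pi\text{ on }\mathbb H^2. \tag{4.1}
$$

By compactness, $|G|\le C|\lambda_G|$ on any fixed compact subset of $B$. Pairing a web with the forms used in Lemma 5 now gives $\|[W]\|\le CM$, which is the support property.

In the bases of (2.1), put $\widehat G=G(i,i)$. This is a Gaussian integer when $G$ is integral, and

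$$
|\widehat G|^2=\sum g_{jk}^2+2Q(G). \tag{4.2}
$$

Let $\Pi$ be the span of the labels at a junction $x$. By (4.1), the real linear map $G\mapsto G(\tau)$ is injective on $\Pi$ for every $\tau$. Two edges leaving $x$ in the same direction would therefore have proportional labels and would overlap. So the edges have distinct directions, and $\Pi$ is a plane. Since $\mathbb H^2$ is connected, the maps $G\mapsto G(\tau)$ all induce the same orientation on $\Pi$.

An edge leaves $x$ at the angle $\theta-\arg G(\tau)-\arg h$. If we list the edges anti-clockwise, the vectors $G(\tau)$ therefore appear in clockwise order, and so do the vectors $\widehat G$. They sum to zero, so they are the consecutive sides of a strictly convex lattice polygon $P_x$. If $A_x$ is its area and $k_x$ is the valence of $x$, then

$$
k_x\le3(k_x-2)\le6A_x. \tag{4.3}
$$

### 4.2 Positive paths

Cover $\mathbb{CP}^1$ by the halves $\{|z|<\frac12\}$ of finitely many discs as in (2.1), including the $D_p$. Let $W$ be a web of mass at most $M$. In each disc, the coarea formula and Sard's theorem give a radius $\frac12<\rho<1$ such that the circle $|z|=\rho$ avoids the junctions, is transverse to $W$, and satisfies

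$$
\sum_{W\cap\{|z|=\rho\}}|G|\le CM. \tag{4.4}
$$

If the centre is a point $p\in\Delta$, let $\mathcal H$ be the half-plane $\operatorname{Re}\zeta\le\log\rho$, and lift $W$ to it. By a *strip* we mean a set $|\operatorname{Im}\zeta|\le H$, with $H$ independent of $W$. By Lemma 4, a strip meets finitely many lifted edges. On a strip, the norm $|G|$ is comparable with the Euclidean norm of $(g_{jk})$.

If the centre is not in $\Delta$, let $\mathcal H$ be the disc $|z|\le\rho$. In this case a strip means all of $\mathcal H$.

Let $\xi$ be either $\operatorname{Re}$ or $\operatorname{Im}$. A directed path along the edges in $\mathcal H$ is *positive* if all its labels, taken in the direction of travel, satisfy $\xi(\widehat G)>0$.

**Lemma 6.** *A positive path is simple and does not close up. If $\mathcal H$ is a half-plane, then $\operatorname{Im}\zeta$ varies along the path by at most a constant $w'$, and the path cannot run to $p$ at both ends.*

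*Proof.* Consider real $G$ with $Q(G)\geq0$ and $\xi(\widehat G)>0$. The vectors $\widehat G$ lie in an open half-plane, on which we fix a branch of the argument. Continuing in $\tau$ gives a continuous branch $a(G,\tau)$ of $\arg G(\tau)$. By (4.1), its values lie in an interval of length $5\pi$. Along a positive path, the tangent angle in the coordinate $z$ is

$$
\alpha=\theta-a(G,\tau)-\arg h(z). \tag{4.5}
$$

Suppose that the label changes from $G$ to $G'$ at a junction. The segment from $G$ to $G'$ lies in $\Pi$, so it stays in the domain of $a$. Its image under $G\mapsto G(\tau)$ is a straight segment that misses zero. Hence $|a(G,\tau)-a(G',\tau)|<\pi$, and the jump of $\alpha$ is exactly the exterior angle of the corner. The total turning of a positive path is thus the difference between the values of (4.5) at its ends. In the coordinate $\zeta$, the tangent angle is $\alpha-\operatorname{Im}\zeta$.

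A closed positive path in $\mathcal H$ would have total turning zero. A simple closed curve has total turning $\pm2\pi$, by Hopf's theorem of turning tangents. Any positive path that revisits a point contains a simple closed positive path, so the first statement follows.

Next, take a compact part of the path, and its subarc between a lowest and a highest point in the $\zeta$-plane. Extend this subarc by vertical rays going down from the lowest point and up from the highest. The result is simple, so its total turning is zero by Hopf's theorem. The two new corners each have exterior angle at most $\pi/2$. The change of $\alpha-\operatorname{Im}\zeta$ along the subarc is therefore at most $\pi$ in absolute value. Since $\alpha$ lies in a bounded interval, this bounds the variation of $\operatorname{Im}\zeta$.

Finally, suppose that the path starts and ends at $p$, with first label $G$ and last label $G'$. By condition 3, these lie in a linear space of vanishing classes. For non-zero classes in this space, $G(\tau)$ depends only on the period ratio of the smooth fibre, if there is one, and extends holomorphically to a non-zero value at $p$. The segment argument above therefore applies at $p$, and shows that the total change of $\alpha$ is less than $\pi$ in absolute value.

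The two end edges extend analytically through $p$. In the $\zeta$-plane they are thus asymptotically horizontal, at heights $\psi$ and $\psi'$. By Hopf's theorem, the path turns by $+\pi$ in that plane if its last end lies above its first, and by $-\pi$ otherwise. So $\alpha$ changes by $\pm\pi+\psi'-\psi$, where $\psi'-\psi$ is zero or has the same sign as $\pm\pi$. This is at least $\pi$ in absolute value, a contradiction. ∎

### 4.3 Counting edges

The labels are balanced at each junction and $\mathcal H$ is simply connected. We can therefore assign a lattice vector $\mu$ to each face, in such a way that

$$
\mu_{\rm left}-\mu_{\rm right}=G
$$

across every edge. We translate each $P_x$ so that its vertices are the values of $\widehat\mu$ on the faces around $x$.

For $t\notin\mathbb Z$, consider the edges that separate a face with $\xi(\widehat\mu)>t$ from a face with $\xi(\widehat\mu)<t$. Since $P_x$ is convex, each junction meets either none or two of them. They form disjoint positive paths, which we call the *$\xi$-strands of level $t$*. An edge with label $G$ lies on a $\xi$-strand for a set of levels of measure $|\xi(\widehat G)|$.

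Fix a strip $S$, and let $n_\xi(t)$ be the number of $\xi$-strands of level $t$ that meet it. By Lemma 6, each such strand stays in a fixed wider strip and has at least one end on $\partial\mathcal H$. That part of $\partial\mathcal H$ covers the circle $|z|=\rho$ a bounded number of times, so (4.4) gives

$$
\int n_\xi(t)\,dt\le CM. \tag{4.6}
$$

Every edge meeting $S$ therefore has $|\widehat G|\le CM$. By (4.2), **all labels of $W$ have norm at most $CM$**. Since each strand has at most one end at $p$, (4.6) also shows that at most $CM$ edges in $S$ run to $p$.

We next compare the two families of strands. Thicken the edges into thin bands and the junctions into small discs. Extend $\widehat\mu$ to a continuous map $\Phi:\mathcal H\to\mathbb C$ as follows. It is constant on what remains of each face, interpolates linearly across each band, and maps the interior of the disc at $x$ homeomorphically onto the interior of $P_x$. By Section 4.1, all these homeomorphisms reverse orientation. The components of the level sets of $\operatorname{Re}\Phi$ and $\operatorname{Im}\Phi$ follow the strands.

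For almost every $(t,t')$, the curves $\operatorname{Re}\Phi=t$ and $\operatorname{Im}\Phi=t'$ meet only inside the discs. They cross once in the disc at $x$ if $t+it'\in P_x$, and not otherwise. All these crossings have the same sign. A component of the first level set separates $\mathcal H$, so a component of the second can cross it at most once. Hence

$$
\#\{x\in S:\ t+it'\in P_x\}\le n_{\rm Re}(t)\,n_{\rm Im}(t').
$$

Integrating over $t$ and $t'$, and using (4.6), we obtain

$$
\sum_{x\in S}A_x\le CM^2. \tag{4.7}
$$

Every junction has a lift in the strip $|\operatorname{Im}\zeta|\le\pi$ of some $D_p$, or lies in one of the other discs. By (4.3), at most $CM^2$ edges meet a junction. The remaining edges are contours, and Lemma 5 allows at most $CM$ of them. So **$W$ has at most $CM^2$ edges**.

### 4.4 Counting types and families

We use two classical facts. There are at most $e^{CE}$ planar maps with $E$ edges [16]. A strictly convex lattice polygon of area $A$ has at most $CA^{1/3}$ vertices [17].

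A type is determined by three pieces of data: the graph, the homotopy classes of its edges, and the labels.

There are at most $\exp(CM^2)$ graphs, together with their cyclic orders at the junctions. To specify the homotopy classes, record a triangle containing each junction and a sequence of triangles for each edge. By Lemmas 4 and 5, an edge of mass $m$ needs a sequence of length at most $C(1+m)$. The total length is at most $CM^2$, which again gives $\exp(CM^2)$ possibilities.

Recording every label separately would cost an extra factor of $\log M$ in the exponent. We avoid this as follows. At a junction $x$ in $\mathcal H$, let $e(x)$ be an outgoing edge with the largest value of $\operatorname{Re}\widehat G$. This value is positive.

**Lemma 7.** *Given $A_x$ and the label of $e(x)$, there are at most $e^{CA_x}$ possibilities for the labels at $x$.*

*Proof.* Write $A=A_x$ and $k=k_x$, and let $G$ be the label of $e(x)$. Place the initial point of the side $\widehat G$ at the origin. The horizontal width of $P_x$ is at most $k\operatorname{Re}\widehat G$, so every vertex $y$ satisfies

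$$
|\operatorname{Re}y|\le k\operatorname{Re}\widehat G,\qquad|\det(\widehat G,y)|\le2A.
$$

These inequalities define a parallelogram of area $8kA$. It contains three non-collinear lattice points, so by Pick's theorem it contains at most $16kA+2$ lattice points. Since $k\le CA^{1/3}$, there are at most $(16kA+2)^k\le e^{CA}$ possible polygons.

The labels are the images of the sides under the inverse $\ell:\mathbb C\to\Pi$ of the map $G\mapsto\widehat G$. By (4.2), $\ell$ has norm at most one. The sides generate a sublattice of $\mathbb Z[i]$ of some index $n\le2A$, and this sublattice contains $n$ and $in$. So $\ell$ is determined by two integral vectors of length at most $2A$. This leaves at most $(4A+1)^8$ choices. ∎

Start at a junction in one of the strips used at the end of Section 4.3, and repeatedly follow the edges $e(x)$. This is a positive path. By Lemma 6, it stays in a fixed wider strip $S$, and it ends with an edge that runs to $\partial\mathcal H$ or to $p$. There are at most $CM$ such terminal edges, by (4.4) and (4.6). Record their labels, and also those of the edges without junctions. This gives at most $\exp(CM\log M)$ possibilities.

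Now work backwards along the paths, applying Lemma 7 once at each junction. By (4.7), the number of choices is at most $\prod_{x\in S}e^{CA_x}\le\exp(CM^2)$.

We must also record which lifts of the junctions are used, their areas, the edges $e(x)$, and the changes of basis between discs and triangles. Each junction has a bounded number of lifts in $S$, and the areas are half-integers with sum at most $CM^2$. So these records also have at most $\exp(CM^2)$ values. Since there are finitely many discs, **there are at most $\exp(CM^2)$ types**.

It remains to consider the families within a type. The type determines $\int_W\lambda$, and hence the mass and the phase. By Lemmas 4 and 5, each edge lifts to a bounded union of triangles in the universal cover of $B$. On such a union, the primitives of the $\lambda_G$ are definable in $\mathbb R_{\mathrm{an},\exp}$, by (2.2).

An edge is an arc of a level set of $\operatorname{Im}\big(e^{-i\theta}\int\lambda_G\big)$. The components of these level sets form a definable family. It is therefore a definable condition on the junctions, and on one marked point of each edge without junctions, that they are joined by the prescribed edges and that these edges are disjoint. After finitely many discrete choices, the webs of a given type are thus parametrised by a definable set. Such a set has finitely many components. This completes the proof of Theorem 2. ∎

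## 5 Double cover of AESZ 3

### 5.1 A web with two junctions

Let $0<\phi<16$, so that $\Delta=\{0,\pm\frac\phi4,\pm4,\infty\}$. We start from the four-edge network found by Elmi in [2], and include a short derivation.

Let $v$ be the vanishing cycle of the first fibre at $0$, and $\widetilde v$ that of the second fibre at $\infty$. The label $G_0=v\otimes\widetilde v$ is single-valued on the annulus $\frac\phi4<|s|<4$. A loop around this annulus, labelled by $G_0$, defines the class $\Gamma_0$. After rescaling $\Omega$ by a real constant, the periods in [1] give

$$
\lambda_{G_0}=f(s)\,f\!\left(\frac\phi s\right)\frac{ds}s,\qquad f(s)=\frac2\pi\int_0^{\pi/2}\frac{d\beta}{\sqrt{1-\frac{s^2}{16}\sin^2\beta}}.
$$

The function $f$ is even, and positive on $(-4,4)$. For $s>4$, the integral shows that $\operatorname{Re}f(s\pm i0)>0$ and $\pm\operatorname{Im}f(s\pm i0)>0$.

Let $G_+$ and $G_-$ be the continuations of $G_0$ to the upper and lower half-planes, and put $H=\operatorname{Re}\int\lambda_{G_+}$. This function is harmonic on the upper half-plane, has no critical points there, and is continuous on its closure in $\mathbb{CP}^1$. It satisfies $H(-\bar s)=H(s)$. It is strictly increasing on the positive real axis, because one of $f(s)$ and $f(\phi/s)$ is positive there and the other has positive real part.

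Fix $0<x<\frac\phi4$. On the boundary, $H$ takes the value $H(x)$ only at $\pm x$, where its derivative is non-zero. By the maximum principle, the level set $H=H(x)$ is then a single arc from $x$ to $-x$. It is a trajectory of phase $\pi/2$ with label $G_+$. Its mirror image, directed from $-x$ to $x$, is a trajectory of the same phase with label $G_-$.

On the interval $x<s<\frac\phi4$, we have

$$
\lambda_{G_--G_+}=-2i\,f(s)\operatorname{Im}f\!\left(\frac\phi s-i0\right)\frac{ds}s,
$$

which is a positive multiple of $i\,ds$. This interval is therefore a third trajectory of phase $\pi/2$, and it balances the other two at $x$. Its label is a monodromy variation around $\frac\phi4$, so it is a vanishing class there. The symmetry $s\mapsto-s$ supplies a fourth edge from $-x$ to $-\frac\phi4$.

All four labels have first factor $v$, so these edges form a web $W_0$. As a chain, $W_0$ is a loop through $\pm\frac\phi4$ labelled by $G_0$, and it lies in the class $\Gamma_0$.

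### 5.2 Multiples of the torus class

Multiply the labels of $W_0$ by $N$. Near the junction $x$, put

$$
u_\mu=\operatorname{Im}\Big(e^{-i\theta}\int_x\lambda_\mu\Big).
$$

The values of $\mu$ on the three faces at $x$ may be taken in the rank two lattice $L=v\otimes H_1(\widetilde{\mathcal E}_x,\mathbb Z)$. They are the vertices $\mu_0,\mu_1,\mu_2$ of a triangle $NP$, where $P$ is a fixed lattice triangle. Near $x$, the web is the locus where $F=\max_ju_{\mu_j}$ is not smooth.

By (4.1), the functions $u_\mu$ for a basis of $L$ are local coordinates. In these coordinates every $u_\mu$ with $\mu\in L$ is linear.

Choose a strictly concave quadratic function $q$ on $L_{\mathbb R}$ that vanishes at the three vertices. For any set $T$ of interior lattice points of $NP$, put

$$
F_T=\max\Big(F,\ \max_{\mu\in T}\big(u_\mu+\epsilon\,q(\mu)\big)\Big).
$$

By strict concavity, each $\mu\in T$ gives the maximum on a non-empty open face. Since $\mu$ is interior, this face lies within distance $O(\epsilon)$ of $x$, and $F_T=F$ further away. For small $\epsilon$, we may replace the junction at $x$ by the corner locus of $F_T$. All new labels lie in $L$, on which $Q=0$. The result is a web with separable labels in the class $N\Gamma_0$, and it has at least $|T|$ edges.

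The labels at a junction determine the cyclic order of its edges, by Section 4.1. The type of this web therefore determines its faces, and the new faces are exactly those with contractible boundary in $B$. The labels then recover $T$, up to an affine symmetry of $NP$, of which there are at most six. The triangle has at least $cN^2$ interior lattice points for large $N$, so there are at least $2^{cN^2}/6$ types. This proves the first part of Theorem 3. All these webs shrink to $NW_0$ as $\epsilon\to0$, so they should not be read as distinct BPS states.

Finally, drop the positivity condition and take $N=3$. The centroid of $3P$ is a lattice point. The fibre $\mathbb V_x$ has rank four, so by the pigeonhole principle it contains infinitely many vectors with arbitrarily small period at $x$. Adding these to the centroid gives infinitely many $\mu\in\mathbb V_x$ for which $\lambda_\mu(x)$ lies inside the triangle with vertices $\lambda_{\mu_j}(x)$.

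For each such $\mu$ and sufficiently small $\epsilon>0$, the corner locus of $\max(F,u_\mu+\epsilon)$ replaces the junction by a small triangle. Its sides are trajectories with labels $\pm(\mu-\mu_j)$, and its three junctions are balanced. These labels are unbounded while their periods at $x$ stay bounded. The form $Q$ is negative definite on the kernel of $G\mapsto\lambda_G(x)$, by (4.1), so $Q(\mu-\mu_j)\to-\infty$. The values of $Q$ on the edges are invariants of the type. Hence the class $3\Gamma_0$ is carried by infinitely many types, which completes the proof of Theorem 3. ∎
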